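# A short proof that Thompson's group $F$ has Hilbert compression $1/2$, with the sharp bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arzhantseva, Guba and Sapir proved that Thompson's group $F$ has Hilbert space compression $1/2$. We prove this from the definition of $F$ by two short inductions, with no diagrams, normal forms or quoted estimates. The only inequality special to Hilbert space that we use is the quadrilateral inequality. The argument also improves their upper bound on the compression function from $\sqrt r\log r$ to the optimal $\sqrt r$. This answers their Question 1.4 negatively, without any equivariance assumption.

## 1. Introduction

Thompson's group $F$ consists of the increasing piecewise affine homeomorphisms of $[0,1]$ that have finitely many breakpoints, all dyadic, and whose slopes are integer powers of $2$. Let $|g|$ be word length in the two standard generators, recalled in Section 2, and let $d(g,h)=|g^{-1}h|$.

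The *Hilbert space compression* of a finitely generated group [GK] is the supremum of the $\alpha\ge0$ for which there are a Lipschitz map $f$ into a Hilbert space and a constant $\kappa>0$ with $\|f(g)-f(h)\|\ge\kappa\, d(g,h)^\alpha$ for all $g\neq h$. It does not depend on the finite generating set.

**Theorem.**

**(A)** *There is a map $\Phi$ from $F$ to a separable Hilbert space such that*
$$d(g,h)\le\|\Phi(g)-\Phi(h)\|^2\le 7\,d(g,h)\qquad\text{for all } g,h\in F.$$

**(B)** *There is a constant $C$ with the following property. For every $1$-Lipschitz map $f$ from $F$ to a Hilbert space and every $r\ge1$, there are $g,h\in F$ with*
$$d(g,h)\ge r\qquad\text{and}\qquad\|f(g)-f(h)\|\le C\sqrt r .$$

*In particular, the Hilbert space compression of $F$ equals $1/2$.*

The last statement follows at once. Since $d$ takes integer values, $\Phi$ is Lipschitz, so $\alpha=1/2$ is attained. Conversely, if a $1$-Lipschitz map attains $\alpha$, then (B) gives $\kappa r^\alpha\le C\sqrt r$ for all $r\ge1$, so $\alpha\le1/2$.

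### Previous results

The value $1/2$ is due to Arzhantseva, Guba and Sapir [AGS, Theorem 1.3]. They proved (A) with unspecified constants, and (B) with $O(\sqrt r\log r)$ in place of $C\sqrt r$. With later simplifications, the shortest route to their theorem that I know has three ingredients.

1. **An embedding** whose squared distances count the cells of a reduced diagram. In [AGS] it is built from a directed 2-tree. It can be obtained more directly from Farley's cocycle [Fa], or from Hughes's formulation of it as a "zipper action" [H].
2. **Burillo's theorem** [B, BCS] that this count is comparable to word length. This is quoted in [AGS]. Its proof uses the normal form in $F$ and its relation to reduced tree diagrams. It also follows from the exact length formulas of Fordham [Fo] and of Belk and Brown [BB].
3. **Enflo's cube inequality** [E], applied to a cube of dimension $2^n$ in $F$. Counting cells shows that its edges have length $O(n)$ and its diagonals have length of order $2^n$.

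Question 1.4 of [AGS] asks whether some Lipschitz map satisfies $\|f(g)-f(h)\|\ge\rho(d(g,h))$ for a nondecreasing $\rho$ with $\rho(r)/\sqrt r\to\infty$. Sapir [S] repeats the question for both equivariant and arbitrary maps, and the logarithmic gap is also recorded in [ADS].

Gournay [G] answered the equivariant version negatively, using Kaimanovich's theorem [K] that $F$ is not Liouville. The usual reduction of arbitrary maps to equivariant ones requires amenability, and $F$ has recently been shown to be nonamenable [O, KL]. To my knowledge, the question for arbitrary maps had remained open.

### What is new

We keep the Farley–Hughes construction and replace the other two ingredients.

- **A descent replaces ingredient 2.** We give the coordinates of the embedding weights $1$ and $2$. With these weights, one of two elementary moves always decreases the squared norm. This proves the word length estimate directly, and shows along the way that $F$ is finitely generated.
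- **A doubling recursion replaces ingredient 3.** One application of the quadrilateral inequality gives $D_{n+1}\le\sqrt2\,(D_n+4)$ for a suitable mean distance $D_n$. No cube inequality or estimate of edge lengths is needed. Averaging the quadrilateral inequality is Enflo's idea. The new point is to combine it with the self-similarity of $F$ at each step.
- **The bound (B) is sharp.** The recursion loses no logarithm, so the answer to Question 1.4 of [AGS] is negative.

The proofs below use none of the cited results.

## 2. Notation

Products of maps are compositions, so $(gh)(z)=g(h(z))$. We write $e$ for the identity map of $[0,1]$. Put
$$L(z)=z/2,\qquad R(z)=(z+1)/2 .$$
Let $W$ be the set of all products of $L$ and $R$, including $e$. The words of length $n$ correspond bijectively to the maps $z\mapsto(z+k)/2^n$, where $k$ is an integer with $0\le k<2^n$.

The images of $L$, $RL$ and $RR$ are $[0,\frac12]$, $[\frac12,\frac34]$ and $[\frac34,1]$. Define $a\in F$ on these three intervals by
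$$aL=LL,\qquad aRL=LR,\qquad aRR=R. \tag{1}$$
For $g\in F$, let $\sigma(g)\in F$ be the copy of $g$ on the right half of $[0,1]$:
$$\sigma(g)L=L,\qquad \sigma(g)R=Rg. \tag{2}$$
Then $\sigma$ is an injective endomorphism of $F$, with image $\{g\in F: gL=L\}$. It satisfies the classical relation (see [FH])
$$\sigma(\sigma(g))=a^{-1}\sigma(g)\,a. \tag{3}$$
Indeed, composing either $a\,\sigma(\sigma(g))$ or $\sigma(g)\,a$ on the right with $L$, $RL$, $RR$ gives $LL$, $LR$, $Rg$ respectively.

The standard generators [CFP] are $a$ and $b=\sigma(a)$. Thus $|g|$ is the least length of a word in $a^{\pm1},b^{\pm1}$ representing $g$. The existence of such a word will follow from Proposition 2.

## 3. Proof of (A)

The group $F$ acts by composition on the countable set of maps $\Omega=\{gw: g\in F,\ w\in W\}$. Give $\varphi\in\Omega$ **weight $1$ if $\varphi(1)=1$, and weight $2$ otherwise**. This defines an $F$-invariant measure $\mu$ on $\Omega$. Put
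$$P(g)=\mu(gW\,\triangle\, W).$$
By invariance, $P(g^{-1}h)=\mu(gW\triangle hW)$. Hence $P(g^{-1})=P(g)$ and $P(gh)\le P(g)+P(h)$.

*The number $P(g)$ is finite.* Each affine piece of $g$ has the form $z\mapsto 2^mz+q$ with $q$ dyadic. Let $w(z)=(z+k)/2^n$ belong to $W$. Once $n$ is large enough in terms of $g$, the image of $w$ lies in a single piece, and
$$gw(z)=\frac{z+k+2^{n-m}q}{2^{n-m}},\qquad\text{with } n\ge m \text{ and } 2^{n-m}q\in\mathbb Z .$$
Since $gw$ maps $[0,1]$ into itself, it belongs to $W$. So $gW\setminus W$ is finite, and so is $W\setminus gW=g(g^{-1}W\setminus W)$.

**Lemma 1.** *We have $P(a)=5$, and the following hold for all $g,h\in F$.*

1. *If $gL\notin W$, then $P(ga)\le P(g)-1$.*
2. *If $h\ne e$, then $P(\sigma(h))=P(h)+2$.*
3. *If $gL\in W$ and $g^{-1}L\in W$, then $g\in\sigma(F)$.*

*Proof.* Sorting words by their first letters gives
$$W=\{e,R\}\sqcup LW\sqcup RLW\sqcup RRW=\{e,L\}\sqcup LLW\sqcup LRW\sqcup RW .$$
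By (1), it follows that
$$aW=(W\setminus\{e,L\})\cup\{a,aR\}. \tag{4}$$
The maps $a$ and $aR$ are not affine, so they are not in $W$. Hence $P(a)=1+2+1+1=5$.

*Part 1.* By (4), we pass from $gW$ to $gaW$ by removing $g,gL$ and adding $ga,gaR$. Both removed maps lie outside $W$: for $gL$ this is the hypothesis, and $g\in W$ would imply $gL\in W$. The removed maps have total weight $3$, and the added maps have total weight $2$. So $P(ga)\le P(g)-3+2$.

*Part 2.* We have $W=\{e\}\sqcup LW\sqcup RW$, and (2) gives $\sigma(h)W=\{\sigma(h)\}\sqcup LW\sqcup RhW$. Therefore
$$\sigma(h)W\,\triangle\,W=\{e,\sigma(h)\}\sqcup R\,(hW\triangle W).$$
The map $\varphi\mapsto R\varphi$ is injective and preserves weights, and $e$ and $\sigma(h)$ each have weight $1$.

*Part 3.* The only elements of $W$ that fix $0$ and are not onto are the maps $L^k$ with $k\ge1$. Both $gL$ and $g^{-1}L$ are therefore of this form, so $g(\frac12)\le\frac12$ and $g^{-1}(\frac12)\le\frac12$. As $g$ is increasing, $g(\frac12)=\frac12$. Hence $gL=L$. ∎

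**Proposition 2.** *For every $g\in F$ we have $|g|\le P(g)\le7|g|$.*

*Proof.* We prove by induction on the integer $P(g)$ that
$$|g|\le P(g)\qquad\text{and}\qquad|\sigma(g)|\le P(g).$$
This is clear for $g=e$, so let $g\ne e$.

Suppose $gL\notin W$. Then $P(ga)\le P(g)-1$. Since $g=(ga)a^{-1}$ and $\sigma(g)=\sigma(ga)b^{-1}$, both bounds follow from those for $ga$. If $g^{-1}L\notin W$, apply the same argument to $g^{-1}$. Inverting $g$ changes none of $|g|$, $|\sigma(g)|$ and $P(g)$.

In the remaining case, Lemma 1 gives $g=\sigma(h)$ with $P(h)=P(g)-2$. By induction, $|g|=|\sigma(h)|\le P(g)-2$. By (3), $|\sigma(g)|=|a^{-1}ga|\le P(g)$. This completes the induction.

The upper bound holds because $P$ is subadditive, $P(a^{\pm1})=5$ and $P(b^{\pm1})=7$. ∎

Now put $\Phi(g)=\mathbf 1_{gW}-\mathbf 1_W\in\ell^2(\Omega,\mu)$. Then
$$\|\Phi(g)-\Phi(h)\|^2=\mu(gW\triangle hW)=P(g^{-1}h),$$
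and Proposition 2 gives (A). ∎

## 4. Proof of (B)

Let $I=[\frac12,\frac34]$, the image of $RL$. Let $K\le F$ be the subgroup of elements that are the identity outside $I$. Put $s=b$ and $t=ba^{-1}$, so that $|s|,|t|\le2$. By (1) and (2),
$$sRL=RLL,\qquad tRL=bRRL=RLR .$$
Thus $s$ and $t$ map $I$ affinely onto its left and right halves. For $x,y\in K$, the elements $sxs^{-1}$ and $tyt^{-1}$ are rescaled copies of $x$ and $y$ on these two halves. In particular, they lie in $K$ and commute.

Fix $c\in K$ with $c^2\ne e$, for instance the rescaled copy of $a$ on $I$. Define random elements $\xi_n$ of $K$, each taking finitely many values, as follows. Let $\xi_0$ be $c$ or $c^{-1}$ with equal probability, and let
$$\xi_{n+1}=uv,\qquad u=sxs^{-1},\quad v=tyt^{-1}, \tag{5}$$
where $x$ and $y$ are independent copies of $\xi_n$. Since $(uv)^{-1}=u^{-1}v^{-1}$, induction shows that $\xi_n^{-1}$ has the same distribution as $\xi_n$.

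We show that $\xi_n$ and $\xi_n^{-1}$ are far apart in $F$, while their images in Hilbert space are close on average.

**Lemma 3.** *Every value of $\xi_n$ satisfies $d(\xi_n^{-1},\xi_n)\ge2^n/7$.*

*Proof.* Cut $I$ into $2^n$ equal intervals. By (5), $\xi_n$ acts on each of them as a rescaled copy of $c^{\pm1}$. So on each interval, $\xi_n^2$ fixes the endpoints and is not the identity, and hence is not affine. Each interval is the image of some $w\in W$, and for these $2^n$ words we have $\xi_n^2w\notin W$. Therefore
$$2^n\le P(\xi_n^2)\le7|\xi_n^2|=7\,d(\xi_n^{-1},\xi_n).\qquad∎$$

Fix a Hilbert space $\mathcal H$ and put
$$D_n=\sup_f\Big(\mathbb E\,\|f(\xi_n)-f(\xi_n^{-1})\|^2\Big)^{1/2},$$
where $f$ ranges over all $1$-Lipschitz maps $F\to\mathcal H$. Clearly $D_0\le|c^2|$.

**Lemma 4.** $D_{n+1}\le\sqrt2\,(D_n+4)$.

*Proof.* Any four points of $\mathcal H$ satisfy the quadrilateral inequality
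$$\|p_1-p_3\|^2+\|p_2-p_4\|^2\le\|p_1-p_2\|^2+\|p_2-p_3\|^2+\|p_3-p_4\|^2+\|p_4-p_1\|^2,$$
because the right side minus the left side equals $\|p_1-p_2+p_3-p_4\|^2$.

Let $f$ be $1$-Lipschitz, and let $x,y,u,v$ be as in (5). Apply the inequality to
$$f(uv),\quad f(u^{-1}v),\quad f(u^{-1}v^{-1}),\quad f(uv^{-1})$$
and take expectations. Inverting $u$ or $v$ does not change their joint distribution. So the two diagonals have equal mean square length, and so does each pair of opposite sides. Dividing by $2$ and using that $u$ and $v$ commute, we get
$$\mathbb E\|f(uv)-f((uv)^{-1})\|^2\le\mathbb E\|f(vu)-f(vu^{-1})\|^2+\mathbb E\|f(uv)-f(uv^{-1})\|^2. \tag{6}$$

The point $vu^{\pm1}=vsx^{\pm1}s^{-1}$ is within distance $2$ of $vsx^{\pm1}$. Hence
$$\|f(vu)-f(vu^{-1})\|\le\|f(vsx)-f(vsx^{-1})\|+4 .$$
For each fixed $v$, the map $g\mapsto f(vsg)$ is $1$-Lipschitz, because $d$ is left invariant. Also, $x$ is independent of $v$. So the norm on the right has mean square at most $D_n^2$. By the triangle inequality in $L^2$, the first term on the right of (6) is at most $(D_n+4)^2$.

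The same bound holds for the second term, by exchanging $(u,s,x)$ with $(v,t,y)$. Thus $D_{n+1}^2\le2(D_n+4)^2$. ∎

Since $4\sqrt2+14\le14\sqrt2$, Lemma 4 gives $D_{n+1}+14\le\sqrt2\,(D_n+14)$. Therefore
$$D_n\le(|c^2|+14)\,2^{n/2}.$$

Now let $f\colon F\to\mathcal H$ be $1$-Lipschitz and let $r\ge1$. Choose $n$ with $7r\le2^n<14r$. Some value $g$ of $\xi_n$ satisfies
$$\|f(g)-f(g^{-1})\|\le D_n\le\sqrt{14}\,(|c^2|+14)\sqrt r,$$
while $d(g,g^{-1})\ge r$ by Lemma 3. This proves (B) and completes the proof of the Theorem. ∎

## 5. Remarks

**Why the logarithm disappears.** The values of $\xi_n$ form a cube of the kind used in [AGS]. Applying Enflo's inequality to the whole cube charges each of its $2^n$ directions separately for a conjugating word of length about $n$. This gives the bound $O(n2^{n/2})$. Lemma 4 removes the letter $s^{-1}$ or $t^{-1}$ once for all the directions that share it, so the errors form a geometric series.

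**Equivariance.** We have $\Phi(gh)=g\Phi(h)+\Phi(g)$, where $F$ acts on $\ell^2(\Omega,\mu)$ by permuting coordinates. So $\Phi$ is an orbit map of an affine isometric action, and the Theorem also shows that the equivariant compression of $F$ is $1/2$. Part (B) recovers Gournay's answer for equivariant maps without random walks.

**Wreath products.** Let $H$ be a finitely generated group containing elements $s,t$ that freely generate a free monoid $M$. Then (B) holds for $\mathbb Z\wr H$ by the same proof. Take $K$ to be the group of lamp configurations supported in $M$, and $c$ the generator of the lamp at the identity. Then $\xi_n^2$ has $2^n$ nonzero lamps, so its length is at least $2^n$. Lemma 4 holds with $2\max(|s|,|t|)$ in place of $4$, which again gives $D_n=O(2^{n/2})$.

This applies to $H=\mathbb Z\wr\mathbb Z$, with $s$ the shift and $t$ the product of the lamp generator and the shift. It sharpens the result of [AGS] that $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$ has compression at most $1/2$.
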